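\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\PP{{\mathcal P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Liftability Decides Which Geodesic Surfaces Embed in $M\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic surface in a 3-manifold $M$ is liftable if it is the projection of an embedded surface in $M\times\R$. Liftability is a finite combinatorial condition, and in general a homotopy can change it. We prove that a generic totally geodesic surface in a closed hyperbolic 3-manifold is homotopic to an embedding in $M\times\R$, smooth or topological, iff it is liftable. The same holds for generic totally geodesic immersions into closed non-positively curved manifolds of any dimension.

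We give two applications. In a closed hyperbolic manifold $M$ of dimension at least 3, only finitely many closed totally geodesic hypersurfaces are homotopic to embeddings in $M\times\R$. For surfaces in dodecahedral 3-manifolds, deciding whether such an embedding exists is NP-complete.

A local form of the argument proves the codimension one case of the Prem Conjecture of Akhmetiev, Repov\v s and Skopenkov in all dimensions: a generic smooth map that can be approximated by embeddings in $M\times\R$ is liftable.
\end{abstract}

\section{Introduction}

This paper is about embeddings in $M\times\R$. The main case is that of a surface in a 3-manifold $M$. Throughout, $N$ is a closed smooth $n$-manifold, $M$ is a smooth $m$-manifold without boundary, and $n\le m$. We identify $M$ with $M\times\{0\}$.

A smooth map $f:N\to M$ is \emph{liftable} if $(f,h):N\to M\times\R$ is a smooth embedding for some function $h$. It is \emph{approximable} if it is a uniform limit of continuous injections $N\to M\times\R$. It is \emph{embeddable} if it is homotopic to a continuous injection $N\to M\times\R$. Each property implies the next. The first can be read from the multiple values of $f$, while the last allows the sheets to move and clasp each other in any way. Earlier work on these properties includes the following.

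1) Giller \cite{Gil}, Carter and Saito \cite{CS} and Satoh \cite{Sat} gave criteria for a generic surface to be liftable. Ben-Hadar \cite{BH} expressed liftability by a 3-sat formula and proved that it is NP-complete. Melikhov \cite{Mel} and Gorelov \cite{Gor} treat more general maps.

2) Akhmetiev, Repov\v s and Skopenkov \cite{ARS} conjectured that a generic map which is approximable by embeddings in $M\times\R^k$ lifts to one. This is the Prem Conjecture. Building on \cite{Akh}, they proved it for $k=1$ when $N$ is an orientable surface and $M=\R^3$. Akhmetiev and Melikhov \cite{AM} refuted it for $k=3$. They proved it for $k=1$ when $2m>3n$, the range in which there are no triple values.

3) Freedman, Hass and Scott \cite{FHS} showed that a least area representative decides whether a two-sided incompressible surface is homotopic to an embedding in the 3-manifold itself. In dimension 4, the general surface embedding theorem \cite{KPRT} is topological, and requires a good fundamental group and dual spheres. It does not apply to $M\times\R$ for a closed hyperbolic $M$.

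Our main theorem says that a geodesic representative also decides the question one dimension up. Generic maps are defined in Definition~\ref{Generic}.

\begin{thm}\label{Main}
Let $M$ be a closed Riemannian manifold of non-positive sectional curvature. A generic totally geodesic immersion $N\to M$ is embeddable iff it is liftable.
\end{thm}

In particular, the smooth and topological embedding problems have the same answer in these homotopy classes. The answer in the closed manifold $M\times S^1$ is the same too, since a map homotopic to $f$ lifts to the cover $M\times\R$.

By a \emph{geodesic hypersurface} in a closed hyperbolic manifold $\Gamma\backslash\HH^m$ we mean the immersion of $\Gamma_P\backslash P$, where $P$ is a hyperplane whose full stabilizer $\Gamma_P$ acts on it cocompactly. An arithmetic manifold that has one geodesic hypersurface has infinitely many.

\begin{thm}\label{Finite}
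In a closed hyperbolic manifold of dimension at least $3$, only finitely many geodesic hypersurfaces are embeddable.
\end{thm}

No genericity is assumed here. The theorem fails in dimension 2, where every primitive closed geodesic is liftable. Its proof also gives a fixed point theorem for actions on the line (Result~\ref{Line}).

\begin{thm}\label{NP}
Given a closed hyperbolic 3-manifold tiled by right-angled regular dodecahedra, and a face of the tiling, it is NP-complete to decide whether the geodesic surface containing this face is embeddable. This remains true if the manifold and the surface are orientable.
\end{thm}

\begin{thm}\label{Prem}
Every approximable generic map is liftable. That is, the Prem Conjecture holds for $k=1$ and all $n\le m$.
\end{thm}

The sections are arranged as follows. Section~\ref{SecGen} recalls the criterion for liftability. Section~\ref{SecObs} attaches an odd integer to two disjoint sheets in $\R^m\times\R$ and proves a quadratic equation for three sheets. Sections~\ref{SecMain} and \ref{SecPrem} apply this equation at large and at small scale, and prove Theorems~\ref{Main} and \ref{Prem}. Section~\ref{SecFin} combines it with equidistribution and spectral gap to prove Theorem~\ref{Finite}. Section~\ref{SecNP} proves Theorem~\ref{NP}.

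\section{Generic Maps and Liftings}\label{SecGen}

In this section we fix terminology, following \cite{BH} where possible.

\begin{defn}\label{Generic}
1) $\Delta_r\subset N^r$ is the set of $r$-tuples of distinct points with the same $f$-image. We say that $f$ is \emph{transverse} at such a tuple if, in a chart around that image, the map
$$(x_1,\dots,x_r)\mapsto\big(f(x_1)-f(x_2),\dots,f(x_{r-1})-f(x_r)\big)$$
is a submersion at the tuple.

2) $f$ is \emph{generic} if its fibres are finite, it is transverse at every point of $\Delta_2$ and $\Delta_3$, and the restriction of $df$ to the unit tangent bundle is transverse to the zero section of $TM$.
\end{defn}

The last condition is empty for immersions. In general it follows from transversality of the 1-jet to the rank strata. Thus every stable map is generic \cite{GG}.

\begin{defn}
1) A \emph{lifting attempt} is a locally constant function $\sigma:\Delta_2\to\{\pm1\}$ with $\sigma(y,x)=-\sigma(x,y)$. We read $\sigma(x,y)=1$ as ``$x$ is higher than $y$''.

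2) The attempt is \emph{cyclic} at $(x,y,z)\in\Delta_3$ if $\sigma(x,y)=\sigma(y,z)=\sigma(z,x)$. It is \emph{successful} if it is nowhere cyclic.
\end{defn}

The following criterion is known (see \cite{BH,Mel,Gor}). We prove the form that we need.

\begin{lem}\label{Lift}
A generic map with a successful lifting attempt $\sigma$ is liftable.
\end{lem}

\begin{proof}
Work in charts around $x\in N$ and $f(x)$. For a unit vector $v$ and small $t\ge0$, put $F(z,v,t)=\int_{-1}^1df_{z+stv}(v)\,ds$. The zeros of $F$ with $t>0$ are the pairs $(z+tv,z-tv)\in\Delta_2$, and those with $t=0$ are the unit vectors in $\ker df$. By genericity, near $t=0$ the zero set is a manifold with boundary $\{t=0\}$. So $\sigma$ extends continuously to the unit kernel vectors, with $\sigma(-v)=-\sigma(v)$. In particular $\dim\ker df_x\le1$.

Choose a linear function $u_x$ in the chart, positive on the kernel vector at $x$ with $\sigma=1$ if there is one. Since the unit sphere is compact, $u_x(v)$ has sign $\sigma$ at every zero of $F$ with $(z,t)$ close to $(x,0)$. So near $x$, the differences of $u_x$ on pairs in $\Delta_2$, and its derivatives along kernel vectors, have sign $\sigma$.

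For $p\in M$, the attempt orders $f^{-1}(p)$ linearly, say as $x_1,\dots,x_r$ from lowest to highest. Over a small neighborhood of $p$, define $h_p$ to be $j+u_{x_j}-u_{x_j}(x_j)$ near $x_j$. It has the correct sign on all pairs and kernel vectors there. Combine the $h_p$ by a partition of unity on $M$. The resulting $h$ still has the correct signs, so $(f,h)$ is an injective immersion.
\end{proof}

\section{The Obstruction at a Triple Value}\label{SecObs}

After a homotopy, one sheet may pass both over and under another. In this section we count these passages algebraically, and find the relation among the counts of three sheets.

For a closed subset $Z$ of a metrizable space $X$, write $H^*(X|Z)$ for $H^*(X,X\setminus Z;\Z)$. A finite partition of $Z$ into closed sets splits this group as a direct sum. So a class can be multiplied by a locally constant function $Z\to\Z$ with finitely many values. This commutes with pullbacks, and $(s\xi)(s'\xi')=ss'(\xi\xi')$ in $H^*(X|Z\cap Z')$. We keep the name of a class when its support $Z$ is enlarged. Fix a generator $u$ of $H^m(\R^m|0)$.

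\begin{defn}\label{Index}
Let $(g_i,h_i)$ and $(g_j,h_j)$ be continuous maps $X\to\R^m\times\R$ that differ at every point of $X$.

1) Put $Z_{ij}=\{g_i=g_j\}$. Note that $h_i-h_j$ does not vanish on $Z_{ij}$. Define classes in $H^m(X|Z_{ij})$ by
$$\tau_{ij}=(g_i-g_j)^*u,\qquad \alpha_{ij}=\sgn(h_i-h_j)\,\tau_{ij}.$$

2) Suppose that $W\supset Z_{ij}$ is closed, and that $H^m(X|W)$ is infinite cyclic and generated by $\tau_{ij}$. The \emph{height index} is the integer $a_{ij}$ for which $\alpha_{ij}=a_{ij}\tau_{ij}$ in this group.
\end{defn}

\begin{rem}\label{IndexRem}
1) The index is odd, since $\tau_{ij}-\alpha_{ij}$ is twice a class. Also $a_{ji}=-a_{ij}$.

2) If the $g_i$ take values in a manifold $V\cong\R^m$, then $\tau_{ij}$ is pulled back from a generator of $H^m(V\times V|\,\mathrm{diagonal})$. So the index does not depend on the coordinates on $V$, and does not change when $V$ is replaced by a smaller such open set containing the images.

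3) Enlarging $W$ or restricting to a subspace does not change the index, as long as the index remains defined.
\end{rem}

\begin{lem}\label{Triple}
Let $(g_i,h_i):X\to\R^m\times\R$, $i=1,2,3$, be pairwise different at every point. For $ij=12,23,31$, let $W_{ij}\supset Z_{ij}$ be closed, and suppose that $\alpha_{ij}=a_{ij}\tau_{ij}$ in $H^m(X|W_{ij})$ for an integer $a_{ij}$. Let $W$ be a closed set containing the intersection of any two of the $W_{ij}$. If $\tau_{12}\tau_{23}$ has infinite order in $H^{2m}(X|W)$, then
$$a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12}=-1.$$
In particular, $a_{12},a_{23},a_{31}$ do not all have the same sign.
\end{lem}

\begin{proof}
Any two of the $Z_{ij}$ intersect in $T=\{g_1=g_2=g_3\}$. The linear map $(p,q)\mapsto(q,-p-q)$ of $\R^m\times\R^m$ has determinant $1$, so it preserves $u\times u$. Hence $\tau_{12}\tau_{23}$, $\tau_{23}\tau_{31}$ and $\tau_{31}\tau_{12}$ are the same class $\theta\in H^{2m}(X|T)$.

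On $T$ the three heights are distinct. So two of the signs $s_{ij}=\sgn(h_i-h_j)$ agree and the third is opposite. Therefore
$$\alpha_{12}\alpha_{23}+\alpha_{23}\alpha_{31}+\alpha_{31}\alpha_{12}
=(s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12})\,\theta=-\theta.$$
In $H^{2m}(X|W)$ each term $\alpha_{ij}\alpha_{jk}$ equals $a_{ij}a_{jk}\theta$, and the lemma follows.
\end{proof}

\begin{rem}
The idea that a cyclic triple value obstructs the approximation of a surface is due to \cite{Akh,ARS}. The identity of signs is Arnold's relation for three points on a line; compare the embedding obstructions of Arone and Krushkal \cite{AK}. Lemma~\ref{Triple} asks only for control of the supports. It needs no general position, and the sheets may be moved far.
\end{rem}

\section{The Main Theorem}\label{SecMain}

A homotopy moves the sheets in the universal cover by a bounded distance. In non-positive curvature this gives the control of supports that we need. Together with Lemma~\ref{Lift}, the next statement proves Theorem~\ref{Main}.

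\begin{thm}\label{Attempt}
Let $M$ be closed and non-positively curved. Let $f:N\to M$ be an embeddable totally geodesic immersion that is transverse at every point of $\Delta_2$. Then $f$ has a lifting attempt that is not cyclic at any triple where $f$ is transverse.
\end{thm}

\begin{proof}
Let $\widetilde M\cong\R^m$ be the universal cover, $\Gamma$ its deck group, and $\widetilde N=N\times_M\widetilde M$. We call the components of $\widetilde N$ sheets. Each sheet is embedded in $\widetilde M$ as a complete totally geodesic submanifold, and a compact set meets finitely many sheets.

A homotopy from $f$ to an injection gives a $\Gamma$-equivariant homotopy $g^t:\widetilde N\to\widetilde M$ of the natural map $g^0$, and a $\Gamma$-invariant function $h$. The map $(g^1,h)$ is injective, since $\Gamma$ acts freely. The homotopy moves each point by at most some constant $D$.

\emph{Step 1: supports.} Let $r=2$ or $3$. Lift a transverse tuple in $\Delta_r$ to distinct sheets $P_1,\dots,P_r$ through a common point. Put $X=P_1\times\dots\times P_r$, and let $Y\subset X$ be the diagonal copy of $\bigcap P_i$. It is a connected, complete, totally geodesic submanifold of the Hadamard manifold $X$. At each point of $\bigcap P_i$ its tangent space is the intersection of those of the sheets. So the sheets are transverse along all of $Y$, which has codimension $(r-1)m$.

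Let $Y_R$ be the closed $R$-neighborhood of $Y$. The normal exponential map identifies $(X,Y_R)$ with the product of $Y$ and a pair (Euclidean space, ball). Thus $H^{(r-1)m}(X|Y_R)\cong\Z$. By transversality, a generator is the class $\tau_{12}$ (for $r=2$) or $\tau_{12}\tau_{23}$ (for $r=3$) formed from $g^0$.

Let $\delta(x)$ be the diameter in $\widetilde M$ of a tuple $x\in X$. This is a convex function that vanishes exactly on $Y$. We claim that it has a lower bound $\varepsilon>0$ at distance $1$ from $Y$. Otherwise take tuples at distance $1$ with $\delta\to0$, and translate them by $\Gamma$ into a compact set. Along a subsequence the translated sheets are constant and the tuples converge. The limit has diameter $0$ and distance $1$ from the translate of $Y$, which is impossible.

By convexity, $\delta(x)\ge\varepsilon\, d(x,Y)$ whenever $d(x,Y)\ge1$. So \emph{a set on which $\delta$ is bounded lies in some $Y_R$.} A tuple whose points have the same $g^t$-image has $\delta\le2D$. Hence, for large $R$, homotopy invariance shows that the class formed from $g^1$ also generates $H^{(r-1)m}(X|Y_R)$.

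\emph{Step 2: pairs.} By Step 1, $(g^1,h)$ defines a height index $a(P_1,P_2)$ for any two distinct sheets that meet. By Remark~\ref{IndexRem} it is odd, antisymmetric, independent of the large number $R$, and $\Gamma$-invariant. Its sign therefore descends to a function $\sigma$ on $\Delta_2$. Nearby pairs lift to the same two sheets, so $\sigma$ is a lifting attempt.

\emph{Step 3: triples.} For a transverse triple, choose one $R$ that is large enough for all three pairs. Let $W_{ij}\subset P_1\times P_2\times P_3$ be the preimage of the neighborhood $Y_R\subset P_i\times P_j$. Pulling back gives $\alpha_{ij}=a(P_i,P_j)\tau_{ij}$ with support in $W_{ij}$. A tuple in two of the $W_{ij}$ has $\delta\le4R$. By Step 1, Lemma~\ref{Triple} applies with $W=Y_{R'}$ for large $R'$. So $\sigma$ is not cyclic at this triple.
\end{proof}

\section{Approximable Maps are Liftable}\label{SecPrem}

In this section we prove Theorem~\ref{Prem}. The supports are now controlled because the homotopy is small.

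\begin{proof}[Proof of Theorem~\ref{Prem}]
Let $(g_\nu,h_\nu)$ be injections with $g_\nu\to f$. For large $\nu$, let $g_\nu^t$ be the homotopy from $f$ to $g_\nu$ along short geodesics of a fixed metric.

A \emph{box} is an open set $O\subset N\times N$ with the following data. Its closure misses the diagonal and is mapped by $f\times f$ into $V\times V$, for an open set $V\cong\R^m$. The closure is identified with $D^{2n-m}\times D^m$, so that $O$ is the interior and $\Delta_2$ meets the closure in $D^{2n-m}\times0$. By transversality, each point of $\Delta_2$ lies in arbitrarily small boxes.

For $0<\rho<1$, let $W_\rho\subset O$ be the set where the second coordinate has norm at most $\rho$. For large $\nu$, every pair in $O$ that is identified by some $g^t_\nu$ lies in $W_\rho$. So the class $\tau_{12}$ of $g_\nu$ equals that of $f$, which generates $H^m(O|W_\rho)\cong\Z$. We get height indices $a_\nu(O)$ for all large $\nu$. Changing $\rho$ affects only finitely many of them.

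Suppose that $O'\subset O$ is a box with $V'\subset V$, and fix $\rho'$. The closure of $O'\setminus W'_{\rho'}$ is compact and misses $\Delta_2$. So $W_\rho\cap O'\subset W'_{\rho'}$ for small $\rho$, and $a_\nu(O')=a_\nu(O)$ for large $\nu$. It follows that any two boxes meeting the same component of $\Delta_2$ have eventually equal indices. There are countably many components. After passing to a subsequence, the sign of the index is eventually constant for each of them. These signs form a lifting attempt $\sigma$.

Let $(x_1,x_2,x_3)\in\Delta_3$. Choose boxes $O_{ij}$ around the pairs $(x_i,x_j)$, all with the same $V$. By transversality there is a closed $2m$-disc in $N^3$, centered at the triple and projecting into the three boxes, which the map
$$(y_1,y_2,y_3)\mapsto\big(f(y_1)-f(y_2),\,f(y_2)-f(y_3)\big)$$
sends diffeomorphically onto a ball around $0$. Let $X$ be its interior and $W$ a smaller closed concentric disc. Let $W_{ij}\subset X$ be the preimage of $W_\rho\subset O_{ij}$.

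The center is the only point of the closed disc at which two of the three pairs lie in $\Delta_2$. By compactness, for small $\rho$ any two of the $W_{ij}$ intersect inside $W$. For large $\nu$ the class $\tau_{12}\tau_{23}$ of $g_\nu$ equals that of $f$, which generates $H^{2m}(X|W)\cong\Z$. Lemma~\ref{Triple} shows that $\sigma$ is not cyclic at the triple. Now apply Lemma~\ref{Lift}.
\end{proof}

\section{Only Finitely Many Hypersurfaces are Embeddable}\label{SecFin}

In this section we prove Theorem~\ref{Finite}. Here is the idea for surfaces. On each sheet, color a double line according to whether this sheet is the higher or the lower one. At a non-cyclic triple value, the two double lines have the same color on the highest and on the lowest sheet, and different colors on the middle sheet. So two thirds of the crossings of double lines are monochromatic. On a very large surface, however, each color equidistributes, and the proportion has to be one half. We carry this out on an ergodic piece of a limit of the surfaces.

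\subsection{Background}

Write $M=\Gamma\backslash\HH^m$ with $m\ge3$. A geodesic hypersurface corresponds to a $\Gamma$-orbit of hyperplanes. Suppose that we have infinitely many distinct such orbits $\PP_i$, each with a $\Gamma$-invariant antisymmetric function $\sigma_i:\PP_i\times\PP_i\to\{-1,0,1\}$. We may replace $\Gamma$ by a finite index subgroup, keeping one orbit inside each $\PP_i$.

Let $G$ be the identity component of the isometry group, $L$ the stabilizer in $G$ of a hyperplane $P_0$, and $\Omega=G/L$ the space of hyperplanes. We use the following known results.

1) Since there are infinitely many geodesic hypersurfaces, $\Gamma$ is arithmetic \cite{MM,BFMS}. An arithmetic lattice with a geodesic hypersurface is of simplest type \cite{MR,BBKS}. This means that it is commensurable with $\Gamma_0=SO(q,\mathcal O_k)\cap G$, where $q$ is a quadratic form over a totally real field $k$, of signature $(m,1)$ at one place and definite at the others. From now on we assume that $\Gamma\subset\Gamma_0$, with index $d$.

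2) For a form of this kind in at least three variables, every congruence subgroup defines a hyperbolic orbifold with $\lambda_1\ge3/16$. See \cite{Vig} for three variables and \cite{BS} in general.

3) The normalized invariant measures on a sequence of distinct closed $L$-orbits in $\Gamma\backslash G$ converge to Haar measure. This is a standard case of the theorem of Mozes and Shah \cite{MS}.

4) $\Gamma$ acts ergodically on $\Omega$ (Moore). In a continuous unitary representation of $L$, a vector fixed by the translations along a geodesic of $P_0$ is fixed by the identity component $L^\circ$ (Mautner). See \cite{Zim}.

Let $\Sigma_i$ be the hypersurface of $\PP_i$, and let $v^\perp\in\PP_i$. The subgroup of $\Gamma_0$ fixing $v$ is a lattice in $SO(v^\perp)$, so its fixed space is $\R v$. This line is therefore defined over $k$, and the subgroup is a congruence subgroup for the form $q|_{v^\perp}$. Thus $\Sigma_i$, or a double cover of it, covers an orbifold $O_i$ with $\lambda_1(O_i)\ge3/16$, with degree at most $d$.

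Fix a smooth compactly supported $\beta\ge0$ on $\HH^m$ with $\sum_{\gamma\in\Gamma}\beta(\gamma x)=1$. Let $\mu_i$ be counting measure on $\PP_i$ divided by the volume of $\Sigma_i$. A function on $\Sigma_i$ is a $\Gamma$-invariant function $F(P,x)$ of $P\in\PP_i$ and $x\in P$. Its mean is
\begin{equation}\label{Mean}
\int\Big(\int_P\beta(x)F(P,x)\,dx\Big)d\mu_i(P).
\end{equation}
By (3), the $\mu_i$ converge against $C_c(\Omega)$ to a $G$-invariant measure $\kappa$. Taking $F=1$ shows that $\int(\int_P\beta)\,d\kappa(P)=1$.

\subsection{The limit of the hypersurfaces}

Fix a non-principal ultrafilter. All limits in $i$ are taken along it.

\begin{defn}
1) $\PP$ is the set of sequences $P=(P_i)$, with $P_i\in\PP_i$, that stay in a compact subset of $\Omega$, modulo the ultrafilter. We write $\bar P=\lim P_i\in\Omega$ and $\sigma(P,Q)=\lim\sigma_i(P_i,Q_i)$.

2) $\mu$, $\mu^2$ and $\mu^3$ are the Loeb measures on $\PP$, $\PP^2$ and $\PP^3$ defined by the $\mu_i$ and their powers.
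\end{defn}

Over each compact subset of $\Omega$ these are ultraproducts of finite measure spaces of bounded mass. We use two standard properties of such spaces \cite{Kei,ES}. Every measurable set agrees up to a null set with an ultraproduct of subsets. Also, $\mu^2$ and $\mu^3$ extend the product measures and satisfy Fubini's theorem.

The group $\Gamma$ acts on $\PP$, preserving these measures and $\sigma$. The equivariant map $P\mapsto\bar P$ takes $\mu$ to $\kappa$. If $E\subset\PP$ is measurable and invariant, then the image of $\mu|_E$ is invariant and at most $\kappa$. By (4) it equals $c(E)\kappa$ for a constant $c(E)$.

\begin{lem}\label{Atom}
There is an invariant set $E$ with $c(E)>0$ on which $\Gamma$ acts ergodically.
\end{lem}

\begin{proof}
It is enough to show that no invariant set has $0<c(E)<1/d$. Any invariant set for which $c$ is positive and less than twice the infimum of its positive values is then ergodic.

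Suppose that $0<c=c(E)<1/d$. Let $A$ be the finite set of $\gamma\in\Gamma$ for which $\gamma\supp\beta$ meets $\supp\beta$. Choose subsets $E_i\subset\PP_i$ whose ultraproduct agrees with $E$, up to a null set, on the hyperplanes meeting $A\supp\beta$. Put
$$\chi_i(P,x)=\sum_{\gamma\in\Gamma}\beta(\gamma x)\,1_{E_i}(\gamma P).$$
These are smooth functions $\Sigma_i\to[0,1]$ with uniformly bounded gradients.

Consider the $P\in\PP_i$ that meet $\supp\beta$. Since $E$ is invariant, outside a set whose $\mu_i$-measure tends to $0$ they satisfy $1_{E_i}(\gamma P)=1_{E_i}(P)$ for all $\gamma\in A$. For such $P$ we have $\chi_i=1_{E_i}(P)$ on $P\cap\supp\beta$. By (\ref{Mean}), the relative volumes of $\{\chi_i=1\}$ and $\{\chi_i=0\}$ tend to $c$ and $1-c$. The gradient vanishes on both sets.

Pull $\chi_i$ back to the double cover if necessary, and sum it over the fibres of the covering of $O_i$. The resulting function vanishes on relative volume at least $1-dc-o(1)$, and is at least $1$ on relative volume at least $c-o(1)$. So its variance is bounded below. Its gradient is bounded, and vanishes outside relative volume $o(1)$. Hence $\lambda_1(O_i)\to0$, a contradiction.
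\end{proof}

Fix such a set $E$. For $P,Q,R\in\PP$, let $w(P,Q,R)$ be the integral of $\beta$ over $\bar P\cap\bar Q\cap\bar R$ if the three hyperplanes meet transversely, and $0$ otherwise. When $m=3$ the integral is the value at a point. The function $w$ is symmetric and bounded, and vanishes unless all three hyperplanes meet $\supp\beta$. Put
$$S(P,Q,R)=\sigma(P,Q)\sigma(P,R)+\sigma(Q,R)\sigma(Q,P)+\sigma(R,P)\sigma(R,Q).$$

\begin{lem}\label{Vanish}
$\displaystyle\int_{E^3}wS\,d\mu^3=0$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of pairs $(P,\ell)$, where $P\in E$ and $\ell$ is a hyperplane of $\bar P$. A Borel section of $G\to\Omega$ identifies it with the product of $E$ and the space of hyperplanes of $P_0$. Give it the measure $\mu\times\lambda$, where $\lambda$ is $L$-invariant. This measure is $\Gamma$-invariant.

Map each pair $(P,Q)\in E^2$ for which $\bar P$ and $\bar Q$ cross to $(P,\bar P\cap\bar Q)\in\mathcal L$. The image of $\kappa$ under $\bar Q\mapsto\bar P\cap\bar Q$ is locally finite and invariant under the isometries of $\bar P$. So the image of $\mu^2$ is a positive multiple of $\mu\times\lambda$. The image of the signed measure $\sigma\mu^2$ therefore has a bounded $\Gamma$-invariant density $\rho$ with respect to $\mu\times\lambda$. We will show that $\rho=0$.

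Let $Z=\{(P,g)\in E\times G:gP_0=\bar P\}\cong E\times L$, with the product of $\mu$ and Haar measure. Its projection to $G$ takes this measure to a multiple of Haar measure, so $\Gamma\backslash Z$ has finite measure. The right action of $L$ preserves the measure, and gives a unitary representation on $L^2(\Gamma\backslash Z)$. The representation is continuous, because translation is continuous in $L^1(E\times L)$.

Fix a hyperplane $\ell_0$ of $P_0$. The function $\rho(P,g\ell_0)$ is a vector fixed by the stabilizer of $\ell_0$ in $L$. Since $m\ge3$, this stabilizer contains the translations along a geodesic. It also meets both components of $L$. By (4), the vector is $L$-invariant. So $\rho$ is a $\Gamma$-invariant function of $P$ alone, and by ergodicity it is constant.

The integral of $\sigma(P,Q)\int_{\bar P\cap\bar Q}\beta$ over the crossing pairs in $E^2$ is a positive multiple of this constant. It vanishes by antisymmetry. Thus $\rho=0$.

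By Fubini's theorem, applied to countably many test functions, for almost every $P\in E$ the image of $\sigma(P,\cdot)\mu|_E$ under $Q\mapsto\bar P\cap\bar Q$ is zero. For fixed $P$ and $R$, the weight $w(P,Q,R)$ depends only on $\bar P\cap\bar Q$. So $\int_Ew(P,Q,R)\sigma(P,Q)\,d\mu(Q)=0$, and the first term of $wS$ has integral zero. The other two terms are symmetric to it.
\end{proof}

\subsection{Finiteness and fixed points}

\begin{proof}[Proof of Theorem~\ref{Finite}]
Suppose that infinitely many geodesic hypersurfaces are embeddable. Distinct hyperplanes are transverse wherever they meet, so Theorem~\ref{Attempt} applies to each of them. Let $\sigma_i$ be the resulting lifting attempt, regarded as a function on crossing pairs in $\PP_i$ and extended by $0$.

If $w(P,Q,R)>0$, then $P_i,Q_i,R_i$ meet transversely for almost all $i$ in the sense of the ultrafilter. They are then linearly ordered by $\sigma_i$. The highest and the lowest each contribute $1$ to $S$, and the middle one contributes $-1$. So $S=1$ wherever $w>0$, and
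$$\int_{E^3}wS\,d\mu^3=c(E)^3\int_{\Omega^3}w\,d\kappa^3>0.$$
This contradicts Lemma~\ref{Vanish}.
\end{proof}

\begin{res}\label{Line}
Let $M$ be a closed hyperbolic manifold of dimension at least $3$. All but finitely many geodesic hypersurfaces $\Sigma$ have the following property. In every action of $\pi_1M$ on $\R$ by increasing homeomorphisms, a point fixed by $\pi_1\Sigma$ is fixed by $\pi_1M$.
\end{res}

\begin{proof}
Otherwise there are distinct orbits $\PP_i$, actions on $\R$, and equivariant maps $v_i:\PP_i\to\R$ whose values are not global fixed points. This persists in a finite index subgroup, since a finite orbit on $\R$ is a fixed point. Put $\sigma_i(P,Q)=\sgn(v_i(P)-v_i(Q))$. Then $S=1$ unless $\sigma$ vanishes on all three pairs, in which case $S=0$.

The $\Gamma$-translates of $\{w>0\}$ cover all transverse triples. By Lemma~\ref{Vanish} and Fubini's theorem, $\sigma(P,Q)=0$ for almost every crossing pair in $E^2$. Any two hyperplanes are both crossed by a non-empty open set of hyperplanes. So for almost every $P\in E$ and every $\gamma\in\Gamma$, some $Q\in E$ has $\sigma(P,Q)=\sigma(\gamma P,Q)=0$. Hence $\sigma(P,\gamma P)=0$. Applying this to a finite generating set, we find an $i$ for which $v_i(P_i)$ is a global fixed point, a contradiction.
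\end{proof}

\section{The Embedding Problem is NP-complete}\label{SecNP}

In this section we prove Theorem~\ref{NP}. The manifold is given as a list of dodecahedra and face pairings. In its universal cover, the planes of the faces meet in pairs along edges and in triples at vertices. So the surface is generic, and Theorem~\ref{Main} applies to it. A certificate chooses the higher sheet along each edge where the surface crosses itself. One checks at each vertex that the choices agree on opposite edges and are not cyclic. Thus the problem is in NP.

For hardness we follow the plan of \cite{BH}, with one triple value for each clause and one double arc for each variable. The additional task is to make the surface totally geodesic.

\subsection{The formula}

We start from a list of clauses, each a triple of distinct variables. The question is whether the variables can be given values $\pm1$ so that no clause is constant. This problem is NP-complete \cite{Lov}. Add two new variables $s,t$ and, for each old variable $x$, the clauses $(x,s,t)$ and $(x,t,s)$. This does not change the answer, as one may take $s\ne t$. Every variable now occurs in at least two clauses.

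\subsection{The blocks}

Fix a vertex $v$ of a right-angled regular dodecahedron. Besides the three faces at $v$, there are three \emph{end faces}, each adjacent to two of these, three \emph{side faces}, each adjacent to one, and three \emph{far faces}. No two end faces are adjacent, and no two side faces are adjacent. A far face is adjacent to one end face, two side faces and the other two far faces.

A \emph{block} is the union of the eight dodecahedra around $v$. It is a right-angled polyhedron. Place $v$ at the center of the ball model, with the faces at $v$ in the coordinate planes. All signed permutations of the coordinates are then symmetries of the block. The end faces combine into six disjoint octagons, one at each end of each axis. The coordinate planes cut out three discs $D_1,D_2,D_3$, where $D_i$ is orthogonal to the $i$th axis. Their boundaries lie on end faces and side faces. Along the $i$th axis we call $D_{i+1}$ the \emph{first} disc and $D_{i+2}$ the \emph{second}, with indices modulo $3$.

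Take one block for each clause $(x_1,x_2,x_3)$, and assign its $i$th axis to $x_i$. Arrange the occurrences of each variable in a cyclic order. If axis $i$ of one block is followed by axis $j$ of another, glue the positive octagon of the former to the negative octagon of the latter. The gluing map is the cyclic permutation of coordinates taking $i$ to $j$, followed by the change of sign of coordinate $j$. It takes the first disc to the first and the second to the second, and preserves their co-orientations.

The result is a compact oriented hyperbolic manifold $U$ with right-angled corners. No block is glued to itself. The discs form a compact, orientable, totally geodesic surface $C$ in $U$. It has one closed double arc for each variable, and along this arc the first discs form one strip and the second discs form another.

The surface $C$ is connected. Indeed, every disc meets a strip, and the clause $(x_1,x_2,x_3)$ connects the first strip of $x_i$ to the second strip of $x_{i-1}$. So the two added clauses connect all six strips of $x$, $s$ and $t$.

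\subsection{Closing up the manifold}

We use the reflection trick of Davis \cite{Dav}. Each facet of $U$ consists of side faces only or of far faces only. Give the facets of the first kind the color $0$; no edge of $U$ has such facets on both sides. A facet of the second kind consists of two pentagons from different blocks. It is adjacent to at most four facets of its kind, and not to itself. So these facets can be colored greedily with $1,\dots,5$, adjacent facets getting different colors.

Let $e_0,\dots,e_5$ be the basis of $(\Z/2)^6$. In $U\times(\Z/2)^6$, identify $(y,c)$ with $(y,c+e_j)$ whenever $y$ lies on a facet of color $j$. Let $M$ be the component containing $U\times\{0\}$. It is a closed hyperbolic 3-manifold, tiled by at most $512$ dodecahedra per clause, and it is computed in polynomial time. It is orientable: orient each copy of $U$ according to the parity of the sum of the coordinates of $c$.

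The boundary of $C$ meets the facets of color $0$ orthogonally. So $\Sigma=C\times\{0,e_0\}$, the double of $C$, is a closed, connected, orientable geodesic surface in $M$, made of faces of the tiling. Its double arcs and triple values are two disjoint copies of those of $C$.

On one copy, a lifting attempt is a choice of sign $\xi(x)=\sigma(\text{first strip},\text{second strip})$ for each variable $x$. At the center of the block of $(x_1,x_2,x_3)$ we have
$$\sigma(D_2,D_3)=\xi(x_1),\qquad\sigma(D_3,D_1)=\xi(x_2),\qquad\sigma(D_1,D_2)=\xi(x_3).$$
The attempt is cyclic there iff the clause is constant. By Lemma~\ref{Lift} and Theorem~\ref{Attempt}, $\Sigma$ is embeddable iff the given instance has a solution. This proves Theorem~\ref{NP}.

\begin{rem}
We do not settle the embedding problem for arbitrary $\pi_1$-injective surfaces. There, two sheets may follow each other along a large subsurface, and three sheets may meet in several points, so the supports need not have the form used in Section~\ref{SecMain}. In particular, we make no claim about proper finite covers of geodesic surfaces.
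\end{rem}

\end{document}
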